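# Existence and Radial Stability of Frozen Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frozen neutron stars in the Einstein–Bardeen and Einstein–Hayward models are known from numerical integrations with three equations of state. We prove that they occur for every equation of state in a broad class and at every central density. Their mass $M_*$ and radius $r_*$ are given in closed form and depend only on the electromagnetic couplings. Nearly frozen stars of matter mass $M$ have a radial mode with $\omega^2\propto M_*-M$, whose coefficient is also independent of the matter. Stars that approach $M_*$ from above are therefore generically unstable. We give a stability criterion for those that approach from below, and prove that both radially stable and unstable frozen stars exist.

## I. Introduction

A neutron star that captures magnetic monopoles acquires a second source of gravity. In the Bardeen and Hayward models of nonlinear electrodynamics, this source has a regular core with negative pressure [1]. Boson stars built on such a core can become *frozen*: $1/g_{rr}$ almost vanishes at a critical horizon, and $-g_{tt}$ almost vanishes inside it [2].

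Tan and Wang [3] found the same behavior for ordinary matter. They integrated the modified Tolman–Oppenheimer–Volkoff (TOV) equations for BSk19, SLy4 and AP4, and saw the stars freeze at a critical charge $q_c$. They later found frozen neutron stars in non-polynomial gravity, with little dependence on the equation of state (EOS) [4]. Both papers leave stability open. For frozen boson stars, computations indicate that the mass does not depend on the self-interaction [5] and that the exterior is a singular extremal black hole [6]. All of these results are numerical.

The closest analytical work concerns other systems. Lemos and Zaslavskii showed that quasi-black holes with finite stresses are extremal [7], and Meinel and Hütten described the separate inner and outer limits of charged dust [8]. Böhmer and Fodor continued fluid spheres with a cosmological constant through a maximum of the area radius and matched them to a Nariai exterior [9]. Our description of the limiting geometry builds on these ideas. The radial stability of electrically charged quasi-black holes was studied numerically in Ref. [10].

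Here we treat the model of Ref. [3] analytically. We prove that the frozen state exists, and find its mass, radius and allowed couplings (Theorem 1). We then determine how it is approached (Theorem 2), derive a universal radial mode (Theorem 3), and construct stable and unstable families (Theorem 4).

Section II sets up the equations, Sec. III contains the results and proofs, and Sec. IV discusses their scope.

## II. Framework

### A. The Model

We consider general relativity with a neutral perfect fluid and a nonlinear monopole of charge $q$ and coupling $s$. The monopole has energy density $\varepsilon=\mu'/4\pi r^2$ and radial pressure $-\varepsilon$, where

$$
\mu(r)=\lambda g\left(\frac{z}{1+z}\right)^{3/b},\qquad z=(r/g)^b. \tag{1}
$$

The Bardeen model has $b=2$ and the Hayward model has $b=3$. In the SI conventions of Ref. [3],

$$
g=C_d^{1/4}q,\qquad \lambda=\frac{2\pi G C_d^{1/2}}{c^4s},\qquad C_d=\frac{(4\pi G)^2}{\mu_0^2c^8}. \tag{2}
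$$

From now on $G=c=1$. Fixing $s$ fixes $\lambda$, and fixing $sq^2$ fixes $H^2\equiv2\lambda/g^2\propto 1/sq^2$. Note that $\varepsilon\le3H^2/8\pi$.

Put $f=1-2\mu/r$ and $S=rf$. Differentiation gives

$$
S'=1-\frac{\lambda}{\Lambda(z)},\qquad \Lambda(z)=\frac{(1+z)^{1+3/b}}{6z^{2/b}}, \tag{3}
$$

$$
\kappa\equiv\frac{S''}{2r}=\frac{3\lambda}{g^2}\,\frac{(b+1)z-2}{(1+z)^{2+3/b}},\qquad f'=\frac{2\mu\,(z-2)}{r^2(1+z)}. \tag{4}
$$

The function $\Lambda$ has a single minimum, at $z_0=2/(b+1)$. Let $r_0$ be the corresponding radius, so that $\kappa>0$ for $r>r_0$. Define $\lambda_0=\Lambda(z_0)$ and $\lambda_1=\Lambda(2)$. Then $\min f=1-\lambda/\lambda_1$.

| Model | $\lambda_0$ | $\lambda_1$ |
|---|---|---|
| Bardeen | $(5/3)^{5/2}/4\approx0.8965$ | $3\sqrt3/4\approx1.2990$ |
| Hayward | $3\cdot2^{2/3}/8\approx0.5953$ | $3/2^{5/3}\approx0.9449$ |

For $\lambda>\lambda_0$, $S'$ has two simple zeros $r_-<r_0<r_*$, and $S(r_-)>S(r_*)$. They merge at $\lambda=\lambda_0$. Let $z_*\ge z_0$ solve $\Lambda(z_*)=\lambda$, and set $M_*=S(r_*)/2$ and $k=\kappa(r_*)$. Explicitly,

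$$
r_*=g z_*^{1/b},\qquad M_*=\frac{2-z_*}{6}\,r_*,\qquad k=\frac{(b+1)z_*-2}{2(1+z_*)\,r_*^2}. \tag{5}
$$

We describe the fluid by its enthalpy $h=\int_0^p dp/(\rho+p)$, and set $\rho=p=0$ for $h\le0$. We assume throughout that:

- $\rho(h)$ is nondecreasing and locally Lipschitz on $\mathbb R$;
- for small $h>0$ it is smooth and satisfies $\rho\ge Kh^n$, with $K>0$ and $1\le n<3$.

This includes a polytropic envelope with exponent $4/3<\gamma\le2$. Apart from the first condition, the high-density EOS is arbitrary.

### B. Modified Tolman–Oppenheimer–Volkoff Equations

For $ds^2=-e^{2\alpha}dt^2+dr^2/N+r^2d\Omega^2$, the equations of Ref. [3] read

$$
N=f-\frac{2m}{r},\qquad m'=4\pi r^2\rho,\qquad N\alpha'=-Nh'=\mathcal G, \tag{6}
$$

$$
\mathcal G=\frac{f'}2+\frac m{r^2}+4\pi rp=\frac{m+\mu}{r^2}+4\pi r(p-\varepsilon). \tag{7}
$$

Take $m(0)=0$ and $h(0)=h_c$. Near the center, the integral equation for $h$ is a contraction with constant $O(r^2)$. The solution is therefore unique and locally Lipschitz in the parameters $(g,\lambda,h_c)$. We also allow $h_c\le0$, which describes an empty center.

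Equation (6) is singular at $N=0$, so we pass to the proper distance $d\ell=dr/\sqrt N$. Let a dot denote $d/d\ell$, and put $u=\dot r=\sqrt N$ and $a=\dot\alpha$. Then $\mathcal G=ua$. Define

$$
\Psi=\frac{f''}2-\frac{2m}{r^3}=\kappa+\frac{u^2-S'}{r^2},\qquad Q=\Psi+4\pi(\rho+p). \tag{8}
$$

From $N'=2\mathcal G-8\pi r(\rho+p)$ and $\mathcal G'=Q-4\pi r(\rho+p)a/u$ we obtain

$$
\dot r=u,\qquad \dot h=-a,\qquad \dot u=ua-4\pi r(\rho+p),\qquad \dot a=Q-a^2, \tag{9}
$$

with the constraint

$$
S'+8\pi r^2p=u^2+2rua. \tag{10}
$$

The system (9) is locally Lipschitz for $r>0$, even at $u=0$. It implies

$$
\frac{d}{d\ell}(ue^h)=-4\pi r(\rho+p)e^h\le0,\qquad \frac{d^2}{d\ell^2}e^{-h}=Qe^{-h}. \tag{11}
$$

Using Eq. (10), we can also write $\dot a=\kappa+4\pi(\rho+3p)-a(a+2u/r)$. Hence:

$(\star)$ *If $a\ge0$ at a point with $r>r_0$, then $a>0$ beyond that point, as long as $u\ge0$.*

We call a solution **regular** if $u>0$ for all $\ell$ and $r\to\infty$.

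A **star** is a solution with $u>0$ up to a radius $R$ where $h$ falls to zero, joined there to a horizonless exterior $e^{2\alpha}=N=(S-2M)/r$ with $M=m(R)$. This includes the stars of Ref. [3], where $R$ is the first zero. It also includes configurations with detached concentric shells.

Write $u_s=u(R)$ and $a_s=a(R)$. Inside the star, $-g_{tt}=u_s^2e^{-2h}$. A sequence of stars **freezes** if $u_s\to0$ while $(g,\lambda,h_c)$ converges to a limit with $g,\lambda>0$. Then $1/g_{rr}\to0$ at the surface and $g_{tt}\to0$ throughout the fluid.

## III. Analytical Results

### A. Radial Pressure Profiles

**Lemma 1.** *Let the parameters range over a compact set. There is a constant $C$ such that, as long as $u>0$,*

$$
u\le1,\qquad h\le C,\qquad |Q|\le C^2,\qquad a\le C,\qquad h<0\ \text{ for } r>C .
$$

*Regular solutions also satisfy $a\ge-C$. Regularity is an open condition on the parameters. It holds for $\lambda<\lambda_0$ and fails for $\lambda\ge\lambda_1$.*

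*Proof.* Clearly $N\le1$. By Eq. (7), the pressure decreases wherever $p\ge\varepsilon$, so $p\le\max(p_c,3H^2/8\pi)$. This bounds $h$ from above, and hence bounds $\rho$, $m/r^3$ and $Q$. Since $\dot a\le C^2-a^2$ and $a(0)=0$, we have $a\le C$. A value $a<-C$ would blow up at finite $\ell$, which is impossible for a regular solution.

For the radius we adapt an argument of Ramming and Rein [11]. Choose $r_2$ so that $f'/2\ge\nu/r^2$ for $r\ge r_2$, where $\nu=\lambda g/2$. In that region $-h'\ge(m+\nu)/r^2$. Suppose $h(L)\ge0$ with $L>4r_2$, and put $h_1=h(L/2)$. Then

$$
h_1\ge\frac{m(L/2)+\nu}{L},\qquad m(L/2)\ge c_1L^3h_1^n,
$$

where the second inequality counts only the mass in $L/4<r<L/2$. Hence $1\ge c_1L^2h_1^{n-1}\ge c_1\nu^{n-1}L^{3-n}$, which bounds $L$.

A regular solution thus reaches a point with $r>r_0$, $h<0$, $a>0$ and $u>0$. Nearby solutions do the same. Beyond that point, $(\star)$ keeps them empty and $\dot u=ua>0$, so they are regular.

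The second of Eqs. (11), together with $h\le C$, excludes blow-up while $u>0$. If $\lambda<\lambda_0$, Eq. (10) gives $u(1+2Cr)\ge1-\lambda/\lambda_0$, so the solution is regular. If $\lambda\ge\lambda_1$, then $N\le f$ cannot stay positive. ∎

In particular, every regular solution that contains fluid is a star.

### B. Critical Charge and Mass–Radius Relation

**Theorem 1.**

*(a) For any freezing sequence, the limiting coupling satisfies $\lambda_0\le\lambda\le\lambda_1$, and*

$$
R\to r_*,\qquad M\to M_*,\qquad M_{\rm ADM}\to M_*+\lambda g .
$$

*At given $(q,s)$, these limits are independent of the EOS and of the central density.*

*(b) If a continuous path of parameters starts at a regular solution and leaves the regular set, the stars freeze at its first nonregular point.*

*(c) For every EOS, every $h_c$ and every fixed $sq^2$, there is a charge $q_c$ such that the solutions are regular for $0<q<q_c$ and freeze as $q\uparrow q_c$. It satisfies*

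$$
\sqrt{2\lambda_0}\le H\,C_d^{1/4}q_c\le\sqrt{2\lambda_1}. \tag{12}
$$

*Proof.* (a) At the surface, Eqs. (6) and (10) give

$$
S'(R)=u_s^2+2Ru_sa_s,\qquad S(R)-2M=Ru_s^2 . \tag{13}
$$

We have $a_s\ge0$, and Lemma 1 gives $a_s\le C$ and $R\le C$. Hence $S'(R)\to0$. It follows that $\lambda\ge\lambda_0$, and that $R$ can accumulate only at $r_-$ or $r_*$.

If it accumulated at $r_-<r_*$, then $2M\to S(r_-)>S(r_*)$ along a subsequence, and the exterior would contain a horizon. Thus $R\to r_*$ and $M\to M_*$. Finally, $M_*\ge0$ requires $z_*\le2$, that is, $\lambda\le\lambda_1$.

(b) A first nonregular point exists because regularity is open. Before that point, let $w=\lim_{\ell\to\infty}ue^h$. This equals $u_s$ for a star and $e^{h_c}$ for a solution without fluid. By Eq. (11), $u\ge we^{-C}$ everywhere.

If $w$ stayed bounded away from zero along a sequence approaching the point, the limiting solution would inherit a positive lower bound on $u$ and would be regular. Hence $w\to0$. The nearby solutions therefore contain fluid and have $u_s\to0$.

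(c) Apply (b) and Lemma 1 to the path $\lambda=H^2g^2/2$. ∎

Equation (12) confines $q_c$ to an interval whose endpoints differ by a factor of $1.20$ (Bardeen) or $1.26$ (Hayward), whatever the matter.

The table evaluates Eq. (5) at the couplings of the two frozen stars whose masses are listed in Ref. [3]. The masses agree to $0.2\%$, with no input from the EOS.

| Model | $q$ [Wb] | $\lambda$ | $z_*$ | $r_*$ [km] | $M_*/M_\odot$ | $M/M_\odot$ in Ref. [3] |
|---|---|---|---|---|---|---|
| Bardeen | $2.5685\times10^{22}$ | 0.9031 | 0.779 | 6.51 | 0.898 | 0.8995 |
| Hayward | $2.6440\times10^{22}$ | 0.6128 | 0.713 | 6.79 | 0.986 | 0.9868 |

### C. Radial Metric Profiles

We call the solution of Eq. (9) at the limiting parameters the **critical solution**. It cannot pass beyond $r_*$ with $u>0$. Otherwise $u$ would be bounded below on an interval that contains the surfaces of the nearby stars.

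**Theorem 2.** *Consider a freezing sequence with limit $\lambda>\lambda_0$.*

*(a) The proper radii of the stars converge to a finite $\ell_*$, and $a_s\to a_*>0$. For $\ell\ge\ell_*$, the critical solution is a portion of $AdS_2\times S^2$ with radii $k^{-1/2}$ and $r_*$.*

*(b) With $r_*$ and $M_*$ evaluated at each star's own couplings,*

$$
R-r_*=\frac{a_*}{k}u_s+o(u_s),\qquad M_*-M=\frac{r_*}{2k}\,(k-a_*^2)\,u_s^2+o(u_s^2). \tag{14}
$$

*(c) For the family of Theorem 1(c), $N(R)$ and the interior $g_{tt}$ are $O\big((q_c-q)^2\big)$.*

*Proof.* Eventually $R>r_0$, so by $(\star)$ the stars are regular solutions. Their bounds pass to the limit. The critical solution thus exists for all $\ell$, with $u\ge0$, $|a|\le C$ and $h\le C$. Since $ue^h$ is nonincreasing, $u$ stays zero once it vanishes. Hence $r\le r_*$.

It follows that $u$ is integrable, and by Eq. (9) so is $\rho+p$. Both are uniformly continuous, so both tend to zero. Equation (10) then shows that $r$ tends to $r_-$ or $r_*$, and $Q$ tends to the corresponding value of $\kappa$.

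We have $\kappa(r_-)<0$. By Eq. (11), this value would drive $e^{-h}$ below its lower bound $e^{-C}$. Therefore $r\to r_*$ and $Q\to k>0$, so that $e^{-h}\to\infty$ and the solution is eventually empty. In that region $ue^h$ is constant and tends to zero, so $u=0$.

Let $\ell_*$ be the first zero of $u$. For $\ell\ge\ell_*$ we have $u=0$, and hence $r=r_*$, $h\le0$ and $Q=k$. The lapse is a combination of $e^{\pm\sqrt k\,\ell}$, which gives $AdS_2\times S^2$.

Because $ue^h$ is constant in empty regions, points containing fluid accumulate at $\ell_*$ from below. Thus $h(\ell_*)=0$ and $a_*\equiv a(\ell_*)\ge0$. If $a_*=0$, then $\ddot h(\ell_*)=-k$ would make $h$ negative on both sides, a contradiction.

The zero of $h$ is therefore simple and persists for nearby parameters. By $(\star)$, it is the outermost zero. This proves (a). The position of this zero, and hence $u_s$, is Lipschitz in the parameters, which proves (c).

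For (b), insert $S'(R)\sim2kr_*(R-r_*)$ and $S(R)-2M_*\sim kr_*(R-r_*)^2$ into Eq. (13). ∎

### D. Radial Oscillations

Spherical motion leaves the monopole field unchanged, and its stress tensor is invariant under radial boosts. The Misner–Sharp equations [12] therefore become

$$
D_tv=-(N+v^2)\frac{\partial_rp}{\rho+p}-\mathcal G,\qquad D_tm=-4\pi r^2pv,\qquad v=D_tr, \tag{15}
$$

where $D_t$ is the proper-time derivative along the flow. Each shell conserves its baryon number $4\pi r^2n_B\,dr/\sqrt{N+v^2}$.

For a displacement $\xi e^{i\omega t}$, the Lagrangian variations are

$$
\Delta m=-4\pi r^2p\,\xi,\qquad \Delta N=2\mathcal G\xi,\qquad \Delta\mathcal G=\Psi\xi+4\pi r\Delta p,
$$

$$
\frac{\Delta\rho}{\rho+p}=\frac{\Delta p}{\Gamma p}=-\xi'-\frac{2\xi}r+\alpha'\xi,\qquad \Delta(\partial_rp)=(\Delta p)'-p'\xi' .
$$

The adiabatic index $\Gamma(h)>0$ is arbitrary, except that we take it to be $C^1$ for small $h>0$. Linearizing Eq. (15) gives

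$$
\omega^2e^{-2\alpha}(\rho+p)\xi=N(\Delta p)'+\big[\mathcal G+4\pi r(\rho+p)\big]\Delta p+(\rho+p)\Big(\Psi-\frac{2ua}r-a^2\Big)\xi .
$$

Set $\zeta=r^2e^h\xi$ and $\sigma=u_se^{-h}/u$. By Eq. (11), $\sigma'/\sigma=4\pi r(\rho+p)/N$. The pulsation equation becomes

$$
\mathcal L\zeta\equiv-\frac{(P\zeta')'}{W}+V\zeta=\frac{\omega^2}{u_s^2}\,\zeta, \tag{16}
$$

$$
P=\frac{\Gamma p\,\sigma e^{-2h}}{r^2},\qquad W=\frac{\sigma'}{4\pi r^3},\qquad V=e^{-2h}\Big(\Psi-\frac{2ua}{r}-a^2\Big). \tag{17}
$$

For $\mu=0$ this is Chandrasekhar's equation [13]. As usual, $\mathcal L$ is the self-adjoint operator on $L^2(W\,dr)$ associated with the form $\int(P\zeta'^2+WV\zeta^2)\,dr$. The boundary conditions are regularity at the center and $\Delta p=0$ on free surfaces. A star is radially stable if the spectrum has a positive lower bound, and unstable if it contains a negative number.

The potential obeys a useful identity. Differentiate Eq. (17) using Eq. (9). The terms containing $1/u$ cancel, leaving

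$$
re^{2h}V'=r\Psi'-2\Psi-4a^2+\frac{2\mathcal G}r-8\pi(\rho+p).
$$

Subtracting $4e^{2h}V$ and inserting Eqs. (7) and (8) gives

$$
\Big(\frac V{r^4}\Big)'=\frac{e^{-2h}}{r^5}\,\mathcal B,\qquad \mathcal B=B_0+\frac{28m}{r^3}+32\pi p-16\pi\rho . \tag{18}
$$

Here $B_0=\tfrac12rf'''-3f''+5f'/r$, or explicitly

$$
B_0^{\rm Bardeen}=-\frac\lambda{g^2}\frac{8+48z+117z^2-28z^3}{(1+z)^{9/2}},\qquad
B_0^{\rm Hayward}=-\frac\lambda{g^2}\frac{8+42z+168z^2-28z^3}{(1+z)^{4}} . \tag{19}
$$

Both are strictly negative for $0\le z\le2$, and hence throughout any frozen star.

**Theorem 3.** *Consider a freezing sequence with limit $\lambda>\lambda_0$.*

*(a) The radial spectrum contains a point*

$$
\omega^2=(k-a_*^2)\,u_s^2+o(u_s^2)=\frac{2k}{r_*}\,(M_*-M)+o(u_s^2). \tag{20}
$$

*(b) If $a_*^2>k$, all stars sufficiently far along the sequence have $M>M_*$ and are unstable.*

*(c) If $a_*^2<k$ and the critical solution has $\mathcal B<0$ on $[0,\ell_*]$, all stars sufficiently far along the sequence have $M<M_*$ and are radially stable.*

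*These conclusions hold for every adiabatic index $\Gamma$.*

*Proof.* The function $\sigma$ is nondecreasing, with $\sigma(R)=1$. At any fixed $\ell_1<\ell_*$, we have $\sigma(\ell_1)=O(u_s)$. The measure $W\,dr=d\sigma/4\pi r^3$ therefore concentrates at the surface, where $V\to V_*\equiv k-a_*^2$.

Choose $r_a<r_b<r_*$ so that the critical solution has small positive $h$ on $[r_a,r_*)$. Let $\zeta_0(r)$ be smooth, equal to $0$ for $r\le r_a$ and to $1$ for $r\ge r_b$. It lies in the domain of $\mathcal L$, and $\|\zeta_0\|^2\to1/4\pi r_*^3$.

The term $(P\zeta_0')'/W$ is supported in $[r_a,r_b]$. It is uniformly bounded there, because the factor $u_s$ cancels between $P$ and $W$. For any fixed $\ell_1$ sufficiently close to $\ell_*$, it follows that

$$
\|(\mathcal L-V_*)\zeta_0\|^2\le C\sigma(\ell_1)+C\sup|V-V_*|^2,
$$

where the supremum is over the part of the star beyond $\ell_1$. Take the freezing limit and then let $\ell_1\uparrow\ell_*$. The right-hand side tends to zero. By the spectral theorem, so does the distance from $V_*$ to the spectrum. Together with Eq. (14), this proves (a) and (b).

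In case (c), the stars eventually have $\mathcal B<0$ throughout and $V(R)>0$. By Eq. (18), $V/r^4$ decreases outward, so $V>0$ on $(0,R]$. At the center, $V(0)=-e^{-2h_c}\mathcal B(0)/4>0$. Hence $\mathcal L\ge\min V>0$. ∎

Near $r_*$, the exterior metric function is $N\simeq k(r-r_*)^2+2(M_*-M)/r_*$. For $M>M_*$, the growth rate in Eq. (20) is thus, to leading order, the surface gravity of the black hole with the same mass and charge.

### E. Stable and Unstable Frozen Stars

It remains to show that both cases of Theorem 3 occur.

**Theorem 4.** *Consider the stars of Theorem 1(c) with $q$ sufficiently close to $q_c$.*

*(a) Suppose $p\le\rho$. For every central density $\rho_c>0$ and all sufficiently small $sq^2$, the stars are radially stable. The fluid fills the ball $r<R$, and the pressure has a single maximum, near the surface.*

*(b) Suppose $p\le\rho$. For every $sq^2$ and all sufficiently negative $h_c$, the stars are radially stable hollow shells.*

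*(c) Suppose $\rho-p$ is constant above some density. For sufficiently large $h_c$ and $H^2=p_c\sqrt{h_c}$, the mode (20) is unstable.*

*Proof.* Take any sequence of critical solutions with $H\to\infty$ in case (a), $h_c\to-\infty$ in case (b), or $h_c\to\infty$ in case (c). It suffices to verify the relevant hypotheses of Theorem 3 far along this sequence.

Measure lengths in units of $g$. This multiplies $\rho$ and $p$ by $g^2=2\lambda/H^2$. In all three cases the rescaled EOS satisfies

$$
(\rho+p)(h_c+t)\to0\quad\text{for every fixed }t. \tag{21}
$$

In case (c) this holds because $\rho+p\propto e^{2h}$ at high density and the rescaled central pressure is $2\lambda/\sqrt{h_c}$. Below, $C$ denotes constants that are uniform along the sequence.

*Step 1: the shape of the star.* Consider a compact interval $[0,r_1]$ on which $f$ stays bounded away from zero. Equations (6) and (21) give, uniformly on this interval,

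$$
h-h_c+\tfrac12\ln f\to0,\qquad m/r^3\to0,\qquad p\to0. \tag{22}
$$

If $\lambda$ had an accumulation point below $\lambda_1$, the critical solutions would pass beyond $r_*$ with $u>0$, which is impossible. Hence $\lambda\to\lambda_1$, $z_*\to2$ and $M_*\to0$, while $k$ tends to a positive limit.

For any fixed small $\eta>0$, Eqs. (4), (7) and (22) eventually give $a<0$ on $(0,r_*-\eta]$. Since $a_*>0$, property $(\star)$ shows that $a$ has exactly one zero $r_m>0$ inside the star, and $r_*-r_m\to0$. This is the only pressure maximum, and we label values there by the subscript $m$. The statements about the shape follow. Letting $\eta\to0$ in Eq. (22) also gives $h_m-h_c\to\infty$.

*Step 2: the sign of $\mathcal B$.* By Eq. (10),

$$
8\pi r_m^2p_m=u_m^2-S'(r_m)\le f(r_m)-S'(r_m)\to0 .
$$

Also, $m/r^3\to0$ uniformly, by Eq. (22) and $m\le M_*$. Equation (19) then gives $\mathcal B<0$ on $[0,\ell_*]$.

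*Step 3: the surface acceleration.* In the outer layer $r_m<r<r_*$ we may use $h$ as a coordinate. Equation (9) gives $d(a^2e^{-2h})/dh=-2Qe^{-2h}$. Integrating from the pressure maximum yields $a^2\le8\pi p_m+\max|f''|/2\le C$, and

$$
e^{2h_m}(k-a_*^2)=k-I,\qquad I=\int_0^{h_m}e^{2(h_m-h)}\big[8\pi(\rho+p)+2(\Psi-k)\big]\,dh. \tag{23}
$$

*Step 4: cases (a) and (b).* In the outer layer, Eq. (10) gives $-S'\le8\pi r^2p$. The zero of $S'$ at $r_*$ is simple, so $r_*-r\le Cp$. Consequently

$$
\Psi-k=\kappa-k+8\pi p-\frac{2ua}r\le Cp .
$$

The condition $p\le\rho$ means $d\ln p/dh\ge2$, so $e^{2(h_m-h)}p\le p_m$. Using $(\rho+p)\,dh=dp$ and integrating by parts, we find

$$
I\le Cp_m(1+h_m). \tag{24}
$$

Next, integrate the first of Eqs. (11) across the outer layer, where $e^{h}\ge e^{h_m}\sqrt{p/p_m}$:

$$
e^{h_c}\ge u_me^{h_m}=\int_0^{p_m}\frac{4\pi r\,e^h}{a}\,dp\ge C^{-1}p_me^{h_m}.
$$

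Thus $p_m\le Ce^{-(h_m-h_c)}$. Since $h_c$ is bounded above and $h_m-h_c\to\infty$, the right-hand side of Eq. (24) tends to zero. Hence $a_*^2<k$, and Theorem 3(c) gives stability.

*Step 5: case (c).* By Eq. (4), $\kappa$ is decreasing near $z=2$. Also $S'\le0$ in the outer layer, so Eq. (8) gives $\Psi\ge k$ there. Let $h_0$ be the enthalpy above which $\rho-p$ is constant. Then

$$
I\ge8\pi(\rho_m+p_m)(h_m-h_0)\ge\frac{16\pi\lambda\,(h_c-h_0)}{\sqrt{h_c}}\to\infty .
$$

Hence $a_*^2>k$, and Theorem 3(b) gives instability. ∎

Step 1 also shows that the upper bound in Eq. (12) is sharp.

## IV. Summary and Discussion

We have proved that the freezing observed in Ref. [3] occurs for every EOS in our class and at every central density. It is possible only for $\lambda_0\le\lambda\le\lambda_1$. The matter selects the critical charge within the interval (12), and the couplings then fix the mass and radius through Eq. (5).

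For $\lambda>\lambda_0$, a frozen star is a body of finite proper size attached to an $AdS_2\times S^2$ throat. Nearby stars carry the universal mode (20). When $\mathcal B<0$ and $a_*^2\ne k$, they are radially stable exactly when $M<M_*$. Both outcomes occur. In particular, these models contain radially stable fluid stars with arbitrarily large surface redshift.

The results have three limitations.

1. Theorems 2 and 3 exclude the endpoint $\lambda=\lambda_0$, and stability at $a_*^2=k$ is undecided.
2. The families of Theorem 4 lie near $\lambda_1$, where the fluid carries a small fraction of the mass. In case (a), the peak density grows without bound as $sq^2\to0$. The examples of Ref. [3] lie near $\lambda_0$, and we have not determined their stability. Theorem 3 provides a direct test for them, namely to compare the surface acceleration with $\sqrt k$.
3. We have treated only linear spherical perturbations. Regular centers in nonlinear electrodynamics are known to suffer an angular gradient instability [14], and our results do not remove it.

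It would be natural to ask whether the relation $\omega^2\propto M_*-M$ also holds for frozen boson stars and for the higher-curvature stars of Ref. [4].
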